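\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\e}{\epsilon}
\newcommand{\nuc}{\operatorname{nuc}}

\title{On Good Nuclear Witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldbring and Sinclair proved that all separable C$^*$-algebras embed into an ultrapower of the Cuntz algebra $\cO_2$ if and only if all satisfiable conditions have good nuclear witnesses. We give a short direct proof, which uses neither model-theoretic forcing nor Kirchberg's embedding and absorption theorems. The embedding is the cut-down by the defect projection of an explicit isometry. The argument applies to one algebra at a time, so it also answers a question of Goldbring and Sinclair: a separable C$^*$-algebra embeds into $\cO_2^\omega$ exactly when it has good nuclear witnesses.
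\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $\cO_2$ be the Cuntz algebra, with its generating isometries $v_1,v_2$, whose range projections add up to $1$. Kirchberg's embedding theorem \cite{KP} identifies the subalgebras of $\cO_2$ as the separable exact C$^*$-algebras. The ultrapower $\cO_2^\omega$ has many more separable subalgebras, and \emph{Kirchberg's Embedding Problem} (KEP) is the question of whether every separable C$^*$-algebra is among them. The main theorem of Goldbring and Sinclair \cite[Theorem 3.7]{GS} says that a positive answer is equivalent to the existence of \emph{good nuclear witnesses} for all satisfiable conditions. Informally, every solvable finite system of strict norm inequalities should have solutions that almost factor through a matrix algebra by completely positive maps.

A recent preprint of OpenAI \cite{OAI} answers KEP in the negative, by exhibiting an algebra that embeds into no ultrapower of a nuclear C$^*$-algebra. That statement does not by itself give the theorem of \cite{GS}, since a witness need not lie in a nuclear algebra. It does add interest to the problem of deciding \emph{which} algebras embed into $\cO_2^\omega$. Goldbring and Sinclair ask in \cite[Question 3.8]{GS} whether they are precisely the algebras with good nuclear witnesses.

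Our aim is to give an elementary proof of the theorem of \cite{GS} (Theorem \ref{main}). We do so by answering this question affirmatively (Theorem \ref{local}).

The original proof has three ingredients. The failure of nuclearity is first expressed by existential formulae, as in \cite{FHL}. An omitting types theorem then produces a nuclear, existentially closed C$^*$-algebra. Finally, Kirchberg's absorption theorem shows that this algebra is $\cO_2$. Later work has lightened the second and third steps. The forcing can be presented as a game (see \cite{G1} and \cite[Sections 2 and 4]{G2}), and the embedding theorem can take the place of the absorption theorem (see \cite{GS2}). Still, every version that we know first builds a generic nuclear algebra and then invokes one of Kirchberg's theorems to reach $\cO_2$. The proof below has none of these three steps. Its hard direction rests on the Stinespring and Choi--Kraus forms of a completely positive map, and on no property of $\cO_2$ beyond the defining relations. Its easy direction uses, as in \cite{GS}, that $\cO_2$ is nuclear.

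The paper is arranged as follows. In the second section we start from an almost nuclear finite set and write down an isometry $w$ such that compression by $w$ almost fixes the set, compression by $q=1-ww^*$ almost preserves its norms, and the corner cut out by $q$ is a copy of $\cO_2$ (Proposition \ref{isometry}). In the third section we recall the definitions from \cite{GS} and pass to an ultraproduct. There $q$ commutes with the given algebra, and $a\mapsto qa$ is the embedding we want.

The devices that we combine are classical. Our formula for $w$ is the one by which Blackadar and Cuntz \cite{BC} turn a scaling element into an isometry, and hence into a projection. The use of Cuntz isometries to implement a completely positive map by a single element is familiar from Kirchberg and Phillips \cite{KP}. Lemma \ref{cutoff} is a concrete form of the quasicentral approximate units of Voiculescu \cite{V} and Arveson \cite{A}, and Lemma \ref{corner} is an easy special case of Cuntz's results on projections \cite{C2}. We include proofs of both lemmas.

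As in \cite{GS}, C$^*$-algebras, inclusions and embeddings are unital. We fix an arbitrary nonprincipal ultrafilter $\omega$ on $\mathbb N$ and write $(b_n)^\bullet$ for the class of a bounded sequence in an ultraproduct. Tensor products are minimal. We abbreviate ``completely positive'' to c.p., and use c.p.c.\ and u.c.p.\ for contractive and unital c.p.\ maps. No model theory is assumed.

\section{Isometries from completely positive approximations}

\subsection{General facts}

The following is standard; see \cite[Chapter 4]{P}.

\begin{fact}\label{dilation}
\
\begin{enumerate}
\item (Stinespring) If $\phi:B\to M_k$ is c.p., then there are a unital representation $\pi:B\to\B(H)$ and an operator $V:\bC^k\to H$ with $\phi(b)=V^*\pi(b)V$. By adding a direct summand, one may take $\pi$ faithful.
\item (Choi, Kraus) If $K$ is a finite-dimensional Hilbert space, then every c.p.\ map $M_k\to\B(K)$ has the form $y\mapsto\sum_{j=1}^mR_j^*yR_j$ for some operators $R_j:K\to\bC^k$.
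\end{enumerate}
\end{fact}

\begin{lemma}\label{cutoff}
Suppose that $S\subseteq\B(H)$ is finite, $L\subseteq H$ is a finite-dimensional subspace, and $\e>0$. Then there are positive $e,f\in\B(H)$ such that $e^2+f^2=1$, both $e$ and $1-f$ have finite rank, $f$ vanishes on $L$, and
\[
\|ebe+fbf-b\|<\e\qquad(b\in S).
\]
\end{lemma}

\begin{proof}
We may assume that $1\in S=S^*$. Define an increasing sequence of finite-dimensional subspaces by $L_0:=L$ and $L_{i+1}:=\operatorname{span}(SL_i)$. Given $N\geq2$, let $P_0,\dots,P_N$ be the projections onto
\[
L_0,\quad L_1\ominus L_0,\quad\dots,\quad L_{N-1}\ominus L_{N-2},\quad H\ominus L_{N-1}.
\]
For $b\in S$, both $b$ and $b^*$ map $L_i$ into $L_{i+1}$, whence $P_ibP_j=0$ when $|i-j|\geq2$. Set $\alpha:=\pi/(2N)$ and
\[
e:=\sum_{i=0}^N\cos(i\alpha)P_i,\qquad f:=\sum_{i=0}^N\sin(i\alpha)P_i.
\]
Only the estimate needs checking. For $b\in S$ we have
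\[
ebe+fbf=\sum_{i,j}\cos((i-j)\alpha)P_ibP_j=(\cos\alpha)\,b+(1-\cos\alpha)\sum_iP_ibP_i.
\]
This is within $2(1-\cos\alpha)\|b\|$ of $b$, so any large $N$ will do.
\end{proof}

From now on we identify $T\in\B(H)$ with $T\otimes1\in\B(H)\otimes\cO_2$. We also set $s_j:=v_2^jv_1\in\cO_2$ for $j\geq0$, so that $s_i^*s_j=\delta_{ij}1$.

\begin{lemma}\label{corner}
Let $w$ be an isometry in $D:=\B(H)\otimes\cO_2$ and set $q:=1-ww^*$. Suppose that $w-1$ is a finite sum of tensors $T\otimes c$ with $T$ of finite rank, and that $q\geq P\otimes s_0s_0^*$ for some nonzero projection $P\in\B(H)$. Then $qDq\cong\cO_2$.
\end{lemma}

\begin{proof}
We may assume that $P$ has rank one. Then $PDP\cong\cO_2$, so it suffices to prove that $[q]=[P]$ in the Murray--von Neumann semigroup of $D$. The relation $v_1v_1^*+v_2v_2^*=1$ gives $[P]+[P]=[P]$. Since $q$ has a subprojection equivalent to $P$, it follows that
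\[
[q]+[P]=[q].
\]
Now choose a nonzero finite-rank projection $E\in\B(H)$ with $w-1\in EDE$. Then $w(1-E)=1-E$, so $ww^*=wEw^*+(1-E)$, that is, $E=q+wEw^*$. Thus $[q]+[E]=[E]$. As $[E]=\operatorname{rank}(E)\,[P]=[P]$, this reads
\[
[q]+[P]=[P].\qedhere
\]
\end{proof}

\subsection{The isometry}

For a finite subset (or tuple) $S$ of a C$^*$-algebra $B$, put
\[
\Delta^B_{\nuc}(S):=\inf_{F,\phi,\psi}\ \max_{b\in S}\|\psi(\phi(b))-b\|,
\]
the infimum being over finite-dimensional C$^*$-algebras $F$ and c.p.c.\ maps $\phi:B\to F$ and $\psi:F\to B$. This quantity vanishes identically if and only if $B$ is nuclear.

\begin{prop}\label{isometry}
Suppose that $S\subseteq B$ is finite, $1\in S$, and $\Delta^B_{\nuc}(S)<\e$. Then there are a C$^*$-algebra $D\supseteq B$ and an isometry $w\in D$ such that, setting $q:=1-ww^*$, we have:
\begin{enumerate}
\item $\|w^*bw-b\|\leq(2+\|b\|)\e$ for all $b\in S$;
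\item $\|qbq\|\geq\|b\|-\e$ for all $b\in S$;
\item $qDq\cong\cO_2$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose c.p.c.\ maps $\phi_0:B\to F$ and $\psi_0:F\to B$ which show that $\Delta^B_{\nuc}(S)<\e$. To make their composition unital, fix a state $\chi$ on $B$ and set
\[
\theta(b):=\psi_0\phi_0(b)+\chi(b)\bigl(1-\psi_0\phi_0(1)\bigr).
\]
Then $\theta(1)=1$ and, as $1\in S$,
\begin{equation}\label{theta}
\|\theta(b)-b\|\leq(1+\|b\|)\e\qquad(b\in S).
\end{equation}
Since $1-\psi_0\phi_0(1)\geq0$, the map $\theta$ factors by c.p.\ maps through $F\oplus\bC$. Regarding $F\oplus\bC$ as the block-diagonal matrices in some $M_k$, and using the compression onto the diagonal blocks, we can write $\theta=\psi\circ\phi$ with $\phi:B\to M_k$ and $\psi:M_k\to B$ c.p. By Fact \ref{dilation}(1), we may assume that $B\subseteq\B(H)$ and that $\phi(b)=V^*bV$ for some $V:\bC^k\to H$. Let $D:=\B(H)\otimes\cO_2$.

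Take a nonzero finite-dimensional subspace $L\subseteq H$ that contains the ranges of $bV$ and $b^*V$ for all $b\in S$. After enlarging $L$, the projection $P$ onto $L$ also satisfies $\|PbP\|\geq\|b\|-\e$ for all $b\in S$. Let $e,f$ be given by Lemma \ref{cutoff} for $S$, $L$ and $\e$. The c.p.\ map $y\mapsto e\psi(y)e$ takes values in $\B(eH)$, and $eH$ is finite-dimensional. So Fact \ref{dilation}(2) gives operators $R_1,\dots,R_m:H\to\bC^k$, extended by zero on $(eH)^\perp$, with $e\psi(y)e=\sum_jR_j^*yR_j$. Define
\[
z:=\sum_{j=1}^mVR_j\otimes s_j,\qquad w:=z+f.
\]

Let $b\in S$. Since $s_i^*s_j=\delta_{ij}1$, we have $z^*bz=\sum_jR_j^*V^*bVR_j=e\theta(b)e$. Since $f$ vanishes on $L$, we have $fbz=fb^*z=0$. Therefore
\[
w^*bw=e\theta(b)e+fbf.
\]
For $b=1$ this says that $w^*w=e^2+f^2=1$. For general $b\in S$ it gives
\[
\|w^*bw-b\|\leq\|\theta(b)-b\|+\|ebe+fbf-b\|,
\]
and (1) follows from \eqref{theta} and the choice of $e$ and $f$.

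Next consider the projection $r:=P\otimes s_0s_0^*$. We have $rz=0$ because $s_0^*s_j=0$ for $j\geq1$, and $rf=0$ because $Pf=0$. Thus $rw=0$, whence $r\leq q$. It follows that $\|qbq\|\geq\|rbr\|=\|PbP\|$, which proves (2). Finally, $w-1=z-(1-f)$, where $1-f$ and the operators $VR_j$ have finite rank, so Lemma \ref{corner} yields (3).
\end{proof}

\begin{rmk}
In the proof, $(z^*z)z=z$ and $w=z+(1-z^*z)^{1/2}$. This is the scaling element construction of \cite{BC}. The point is that a factorization through $M_k$ lets us carry it out while almost fixing $S$: the range of $V$ is known in advance, so the cut-off $e$ can be chosen to act on it as the identity.
\end{rmk}

\section{Kirchberg's embedding problem}

\subsection{Conditions and witnesses}

We recall the terminology of \cite[Section 3.2]{GS}. A \emph{quantifier-free formula} in a finite tuple of variables $x$ is an expression
\[
\sigma(x)=g(\|t_1(x)\|,\dots,\|t_l(x)\|),
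\]
where the $t_i$ are $*$-polynomials, with constant terms allowed, and $g$ is a continuous real function. A \emph{condition} $p(x)$ consists of finitely many strict inequalities $\sigma(x)<\delta$, with $\sigma$ quantifier-free and $\delta>0$. It is \emph{satisfiable} if some tuple in some C$^*$-algebra satisfies all of them.

\begin{df}
A condition $p(x)$ \emph{has good nuclear witnesses} if for each $\e>0$ it is satisfied by some tuple $b$, in some C$^*$-algebra $B$, with $\Delta^B_{\nuc}(b)<\e$. A C$^*$-algebra $A$ \emph{has good nuclear witnesses} if every condition satisfied by a tuple from $A$ has them.
\end{df}

In the second definition, \cite{GS} takes $B=\B(\ell^2)$. This makes no difference. One may shrink $B$ to the separable algebra generated by $b$ and $\psi(F)$, represent that algebra faithfully on $\ell^2$, and extend $\phi$ by Arveson's extension theorem.

\subsection{The embedding}

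\begin{thm}\label{local}
For a separable C$^*$-algebra $A$, the following are equivalent:
\begin{enumerate}
\item $A$ embeds into $\cO_2^\omega$;
\item $A$ has good nuclear witnesses.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). Suppose that a tuple $a=(a_n)^\bullet$ from $A\subseteq\cO_2^\omega$ satisfies the condition $p$. Since $\sigma(a)=\lim_\omega\sigma(a_n)$ for each quantifier-free $\sigma$, some $a_n$ satisfies $p$. As $\cO_2$ is nuclear \cite{C1}, we have $\Delta^{\cO_2}_{\nuc}(a_n)=0$.

(2)$\Rightarrow$(1). Let $A_0$ be a countable dense unital $*$-subalgebra of $A$ over $\mathbb Q(i)$, and take a variable $x_a$ for each $a\in A_0$. Let $\sigma_1:=\|x_1-1\|$, and let $\sigma_2,\sigma_3,\dots$ list the formulae
\[
\|x_{a+\lambda c}-x_a-\lambda x_c\|,\quad\|x_{ac}-x_ax_c\|,\quad\|x_{a^*}-x_a^*\|,\quad\bigl|\|x_a\|-\|a\|\bigr|
\]
for $a,c\in A_0$ and $\lambda\in\mathbb Q(i)$. The condition $p_n:=\{\sigma_j<1/n:j\leq n\}$ is satisfied in $A$ by $x_a=a$. By (2), it is also satisfied by a tuple $b_n=(b_{n,a})_a$ from a C$^*$-algebra $B_n$ with $\Delta_{\nuc}^{B_n}(b_n)<1/n$. Put $b_{n,a}:=0$ if $x_a$ does not occur in $p_n$; for a given $a$ this happens for only finitely many $n$. By the choice of the formulae, $a\mapsto(b_{n,a})^\bullet$ is an isometric unital $*$-homomorphism on $A_0$. We extend it by continuity and regard $A$ as a subalgebra of $\prod_\omega B_n$.

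Let $S_n$ consist of $1$ and the entries of $b_n$. Since $\|b_{n,1}-1\|<1/n$ and the maps defining $\Delta_{\nuc}$ are contractive, we have $\Delta^{B_n}_{\nuc}(S_n)<3/n$. Apply Proposition \ref{isometry} with $\e=3/n$ to obtain $D_n\supseteq B_n$ and $w_n,q_n\in D_n$. In the algebra $D:=\prod_\omega D_n\supseteq A$, consider the isometry $w:=(w_n)^\bullet$ and the projection $q:=(q_n)^\bullet=1-ww^*$. Then
\[
w^*aw=a\qquad\text{and}\qquad\|qaq\|=\|a\|
\]
for all $a\in A_0$, hence for all $a\in A$. Applying the first identity to $a$, $a^*$ and $a^*a$, we get
\[
(aw-wa)^*(aw-wa)=w^*a^*aw-(w^*a^*w)a-a^*(w^*aw)+a^*a=0.
\]
So $w$ commutes with $A$. As $A$ is self-adjoint, so do $w^*$ and $q$. Thus $a\mapsto qaq$ is a unital $*$-homomorphism from $A$ into
\[
qDq=\prod\nolimits_\omega q_nD_nq_n\cong\cO_2^\omega,
\]
and it is injective by the second identity.
\end{proof}

The theorem of Goldbring and Sinclair is now immediate.

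\begin{thm}\label{main}
The following are equivalent:
\begin{enumerate}
\item every separable C$^*$-algebra embeds into $\cO_2^\omega$;
\item all satisfiable conditions have good nuclear witnesses.
\end{enumerate}
\end{thm}

\begin{proof}
A tuple that satisfies a condition also satisfies it in the separable C$^*$-algebra that the tuple generates. Hence (2) says exactly that every separable C$^*$-algebra has good nuclear witnesses, and Theorem \ref{local} applies.
\end{proof}

We close with two remarks, on which nothing above depends.

\begin{rmk}
Suppose that $A\subseteq\B(H)$ is separable and that the inclusion is a nuclear map; by a theorem of Kirchberg, this is so whenever $A$ is exact. Then $\Delta^{\B(H)}_{\nuc}$ vanishes on the finite subsets of $A$, by Arveson's extension theorem. In the proof of Theorem \ref{local} we may therefore take $B_n=\B(H)$ and $b_{n,a}=a$, and the embedding $A\to\cO_2^\omega$ comes with the u.c.p.\ lift $a\mapsto(q_naq_n)_n$. Producing such a liftable embedding is a main step in the proof of the embedding theorem in \cite{KP}, where it is done by way of quasidiagonality and a crossed product by $\mathbb Z$.
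\end{rmk}

\begin{rmk}
The counterexample of \cite{OAI} is the full C$^*$-algebra of the group $G=\mathbb Z[1/2]^3\rtimes(\mathrm{SL}_3(\mathbb Z)\times\mathbb Z)$, and consequences for good nuclear witnesses are discussed there as well. Given that counterexample, Theorem \ref{main} shows that some satisfiable condition has no good nuclear witnesses. Theorem \ref{local} shows that such a condition is satisfied in $\mathrm{C}^*(G)$ itself, and indeed in every counterexample to KEP.
\end{rmk}

\end{document}
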